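# Stability and Instability at the Spinodal Point of the One-Dimensional Cahn-Hilliard Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckmann and Wayne determined the asymptotics of small solutions of higher order dissipative equations with irrelevant non-linearities. In their main example, the Cahn-Hilliard equation at the spinodal point, the non-linearity is relevant in dimension one, and they treat only perturbations of zero mass there. We settle this case for all masses. A small localized perturbation decays if and only if its mass is non-negative. If the mass is positive, it approaches the Barenblatt solution of the porous medium equation, with an error of exact order $t^{-4/9}$. The proof rests on the fact that the flow preserves the positivity of a Schrödinger operator.

## 1. Introduction and statement of results

This paper concerns the long time behavior of a dissipative equation whose non-linearity cannot be treated as a perturbation, even for small data. Eckmann and Wayne [EW, Theorem 1.1] showed that small localized solutions of $\partial_tu=-(-\Delta)^nu+F$ on $\mathbf R^d$ approach a multiple of the linear fundamental solution, provided every term of $F$ is *irrelevant*. This means that the term decays faster than $\partial_tu$ under the linear scaling. Their main application is to the Cahn-Hilliard equation [CH]
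$$\partial_tu=\Delta(-\Delta u+4u^3-4u)\tag{1.1}$$
near the marginally stable state $u=3^{-1/2}$. The quadratic term is irrelevant for $d\ge3$, critical for $d=2$ and relevant for $d=1$. They obtain stability for $d\geq 2$. For $d=1$ they assume that the perturbation has integral zero [EW, Theorem 5.1], which makes the quadratic term critical again.

Higher order expansions for irrelevant non-linearities were later given in [IKK]. Guillod, Schneider, Wittwer and Zimmermann [GSWZ] proved the analogous stability result for the Ginzburg-Landau equation at the Eckhaus boundary; see [Bu] for recent developments. In [GSWZ] the phase perturbation is localized, so the wave number perturbation again has integral zero. Blow-up caused by the same quadratic term in a related model was studied in [BB]. We know of no earlier description of the relevant case with non-zero mass.

For $d=1$, the function $w=4\sqrt3\,(u-3^{-1/2})$ solves
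$$\partial_tw=\partial_x^2\bigl(-\partial_x^2w+f(w)\bigr),\qquad f(w)=w^2+O(w^3),\tag{1.2}$$
with $f(w)=w^2+w^3/12$. We allow any smooth $f$ as in (1.2), which covers a non-degenerate inflection point of any potential. The initial data $w_0$ are taken in the space $X$ with norm
$$\|w\|_X=\|w\|_\infty+\|(1+|x|)w\|_1 .$$
The mass $M=\int w\,dx$ is conserved. For $M>0$, the equation $\partial_tB=\partial_x^2(B^2)$ has the Barenblatt solution [V]
$$B_M(x,t)=\frac1{12t}\bigl((9Mt)^{2/3}-x^2\bigr)_+ .$$
It has mass $M$ and decays like $t^{-1/3}$, whereas the linear theory predicts $t^{-1/4}$. Our main result is the following.

**Theorem 1.1.** *There are $\varepsilon_0,\delta_*,C>0$, depending only on $f$, such that the following holds if $\varepsilon=\|w_0\|_X\le\varepsilon_0$.*

*i) If $M>0$, the solution of (1.2) is global and $\|w(t)\|_\infty\le C\varepsilon$. There is a $c>0$, depending on $w_0$, such that for all large $t$,*
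$$c\,t^{-4/9}\le\|w(t)-B_M(t)\|_\infty\le c^{-1}t^{-4/9}.\tag{1.3}$$

*ii) If $M=0$, the solution is global, $\|w(t)\|_\infty\le C\varepsilon$, and $t^{1/2}w(t^{1/4}\xi,t)\to\Phi(\xi)$ uniformly. Here $t^{-1/2}\Phi(x/t^{1/4})$ is the small self-similar solution, for $f(w)=w^2$, with initial value $-(\int xw_0)\,\delta'$.*

*iii) If $M<0$, then $\limsup\|w(t)\|_\infty\ge\delta_*$ as $t$ tends to the maximal time of existence.*

**Remark.** Part ii) is the case considered in [EW], and is included for completeness. That the critical term enters the profile was observed in [GSWZ]. Parts i) and iii) are new. The weight in $X$ is optimal: i) is false if smallness is measured with $(1+|x|)^\theta$, $\theta<1$ (see the end of Section 5). We make no claim about other relevant non-linearities.

After a time of order $M^{-4}$, the two terms on the right of (1.2) have the same size. The solution changes sign, and where it is negative the second order term is a backward diffusion. We control these regions by means of the set
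$$\mathcal P=\{w\in X:\ -\partial_x^2+\tfrac12w\ge0\text{ as an operator on }L^2\},$$
which contains all non-negative $w\in X$ and turns out to be invariant. This also gives a result for large data.

**Theorem 1.2.** *Let $w_0\in\mathcal P$ and $M>0$. Assume either that $f(w)=w^2$, or that $I(w_0)=\int(w_{0,x}^2+|w_0|^3)$ is smaller than a constant depending only on $f$. Then the solution is global, stays in $\mathcal P$, and satisfies (1.3).*

For the original equation, Theorem 1.1 gives:

**Corollary 1.3.** *Let $d=1$ and let $u_0-3^{-1/2}$ be small in $X$. The solution of (1.1) converges uniformly to $3^{-1/2}$ if and only if $\int(u_0-3^{-1/2})\,dx\ge0$.*

## 2. An invariant set

We write $g(s)=f(s)-s^2$ and
$$\mu=-w_{xx}+f(w),\qquad F(s)=\int_0^sf,\qquad E(w)=\int\bigl(\tfrac12w_x^2+F(w)\bigr).$$
Let $K_t$ be the kernel with Fourier transform $e^{-tk^4}$. Solutions are defined by
$$w(t)=K_t*w_0+\int_0^tK''_{t-s}*f(w(s))\,ds.\tag{2.1}$$
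The usual contraction argument gives a unique maximal solution, which exists as long as $\|w\|_\infty$ stays bounded. For $t>0$ it is smooth, with all derivatives in $X$, and $\dot E=-\|\mu_x\|_2^2$. At $t=0$ it is continuous in $L^2$, and in $H^1$ if $w_0\in H^1$. For small data, $\|w(t)\|_X\le C\|w_0\|_X$ for $t\le1$.

The scaling $w\mapsto a^2w(ax,a^4t)$ preserves $\mathcal P$, multiplies the mass by $a$, and replaces $f$ by $a^4f(\cdot/a^2)$.

**Proposition 2.1.** *There is a $\delta>0$ such that a solution starting in $\mathcal P$ stays in $\mathcal P$ as long as $\|w\|_\infty\le\delta$. If $f(w)=w^2$, one can take $\delta=\infty$.*

**Proof.** Let $q=w/2$ and let $\lambda(t)\le0$ be the bottom of the spectrum of $-\partial_x^2+q$. It is continuous in $t$. Where $\lambda<0$, it is a simple eigenvalue, differentiable in $t$, with a positive, normalized, exponentially decaying eigenfunction $\psi$. Put
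$$\phi=\psi^2,\qquad p=q-\lambda,\qquad r=\psi'/\psi,\qquad Q=\int\phi\,q'^2 .$$
Then $p=r'+r^2$ on all of $\mathbf R$, so $r$ and its derivatives are bounded. The squared eigenfunction satisfies $\phi'''=4p\phi'+2q'\phi$. Since $q_t=-q''''+(f'(w)q')'$ and $4p=2w-4\lambda$, we get
$$\dot\lambda=\int\phi q_t=\int\bigl(\phi'''-f'(w)\phi'\bigr)q'=2Q-\int\bigl(g'(w)+4\lambda\bigr)\phi'q'.\tag{2.2}$$
The factor $\frac12$ in the definition of $\mathcal P$ is chosen so that the quadratic part of $f$ cancels here.

To bound the term with $g'$, we integrate by parts in the manner of [Be]. Let $A_1=\int\phi r^6$ and $A_2=\int\phi r^2r'^2$. From $\int(\phi r^5)'=0$ we get $2A_1=-5\int\phi r^4r'$, hence $A_1\le\frac{25}4A_2$. From $\phi q'=(\phi r')'$ we get $3A_2=-\int\phi r^3q'\le(A_1Q)^{1/2}$. Thus $A_1+A_2\le CQ$, and so $\int\phi r^2p^2\le CQ$.

Now $\phi'=2r\phi$ and $|g'(w)|\le C\delta(|p|+|\lambda|)$. For small $\delta$, or for $g=0$, Eq. (2.2) therefore gives
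$$\dot\lambda\ge Q-C|\lambda|\,\|\psi'\|_2\,Q^{1/2}\ge-C\lambda^2\|w\|_\infty ,$$
because $\|\psi'\|_2^2\le\|q\|_\infty$. By Gronwall's inequality, $\lambda$ cannot leave $0$. ∎

We next show that on $\mathcal P$ the backward diffusion is dominated by the fourth order term. Given a Lipschitz function $v\ge0$, put $z=w-v$ and
$$\mathcal D=z_x^2+(v+|z|)z^2,\qquad \mathcal J=z_x^2+(2v+z)z^2-\tfrac{15}8\,vz^2\,\mathbf 1_{\{|z|\le v/16\}}.$$

**Lemma 2.2.** *There are absolute constants $c,C>0$ such that for $w\in\mathcal P\cap H^1$ and every compactly supported $C^1$ function $\chi\ge0$,*
$$\int\chi\mathcal J\ge c\int\chi\mathcal D-C\int\chi\,v_x^2\,\mathbf 1_{\{v^3\le Cv_x^2\}}-C\int\chi_x^6\chi^{-5}.$$

**Proof.** We have the pointwise bound
$$\mathcal J+\tfrac43w_-^3\ge z_x^2+c(v+|z|)z^2.\tag{2.3}$$
This is clear if $|z|\le v/16$. For the other points with $w\ge0$, use $2v+z=v+w\ge\frac12(v+|z|)$. For $w=-a<0$, it follows by homogeneity from $(v-a)(v+a)^2\ge-\frac{32}{27}a^3$.

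Since $w\in\mathcal P$, the equation $\psi''=\frac12w\psi$ has a positive solution. Thus $\frac12w=r'+r^2$ with $r=\psi'/\psi$; this is the Miura representation [KPST]. Let
$$Y=(\tfrac23r^2-\tfrac12w)_+,\qquad S=Y^3+\tfrac89r^4Y,$$
so that $w_-^3\le8S$. Where $Y>0$ we have $r'=-Y-r^2/3$, and therefore
$$(rY^2)'=-S-3r^2Y^2-rYw_x\le-S+\tfrac1{12}z_x^2+|r|Y|v_x|.$$
Hence
$$\int\chi S\le\tfrac1{12}\int\chi z_x^2+\int\chi|r|Y|v_x|+\int|\chi_x||r|Y^2.$$

Fix a small $\epsilon>0$. Since $|r|Y^2\le CS^{5/6}$, the last integrand is at most $\epsilon\chi S+C_\epsilon\chi_x^6\chi^{-5}$. Since $|r|Y\le CS^{1/2}$, we have $|r|Y|v_x|\le\epsilon S+C_\epsilon v_x^2$. This can be improved where $v^3>Kv_x^2$, with $K$ large. If $w\le v/2$, then $v_x^2\le8|z|^3/K$. If $w>v/2$ and $Y>0$, then $r^2\ge\frac38v$, so that $|r|Y|v_x|\le CK^{-1/2}S$.

Altogether, $\frac43\int\chi w_-^3$ is at most $(\frac89+C\epsilon)\int\chi z_x^2+C\epsilon\int\chi|z|^3$ plus the two error terms of the lemma. Now use (2.3). ∎

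The convergence statement is proved in the Appendix:

**Proposition 2.3.** *Let $w$ be a global solution of mass $M>0$, with $w(t)\in\mathcal P$ for large $t$ and $\|w(t)\|_\infty\to0$. Then (1.3) holds.*

**Proof of Theorem 1.2.** Lemma 2.2 with $v=0$ and $\chi\uparrow1$ gives $\int(w_x^2+w^3)\ge cI(w)$ on $\mathcal P$. Decrease $\delta$ if $g\ne0$. For $w\in\mathcal P$ with $\|w\|_\infty\le\delta$ we then have
$$cI(w)\le E(w)\le CI(w),\qquad\int w\mu\ge cI(w).$$
Moreover $\|w\|_\infty^{5/2}\le I(w)$ for every $w$. Since $E$ decreases, Proposition 2.1 and a continuity argument show that the solution is global, stays in $\mathcal P$, and satisfies
$$\|w(t)\|_\infty^{5/2}\le CI(w_0).\tag{2.4}$$
(If $g=0$ and $w_0\notin H^1$, start at a positive time.)

Let $b(x)=Ma\,b_0(ax)$, where $b_0\in C_c^\infty$ has integral 1, and put
$$V=\int_{-\infty}^x(w-b)\in L^2 .\tag{2.5}$$
Then $V_t=\mu_x$, so
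$$\tfrac12\tfrac d{dt}\|V\|_2^2=-\int(w-b)\mu\le-cI(w)+CI(b).$$
Thus $\liminf_{t\to\infty}I(w)\le CI(b)$, which tends to $0$ with $a$. By monotonicity $E\to0$, hence $\|w\|_\infty\to0$, and Proposition 2.3 applies. ∎

## 3. Applications

We now show that small solutions of positive mass enter $\mathcal P$. We use the scale invariant norms
$$[h]_t=t^{1/2}\|h\|_\infty+\|(t^{1/4}+|x|)h\|_1 .$$
By scaling, $[K_t]_t=Ct^{1/4}$ and $[K_t(\cdot-y)-K_t]_t\le C|y|$. Therefore
$$[K_t*w_0-MK_t]_t\le C\varepsilon.\tag{3.1}$$
If $|h|\le|h_1h_2|$, Young's inequality gives
$$[K''_{t-s}*h]_t\le\kappa(t,s)[h_1]_s[h_2]_s,\qquad\kappa(t,s)=Ct^{1/4}(t-s)^{-1/2}s^{-3/4}.\tag{3.2}$$
For the sup norm, use $\|h\|_1$ when $s<t/2$ and $\|h\|_\infty$ otherwise. The integral $\int_0^t\kappa\,ds$ is a constant.

By contraction, the equation with $f(w)=w^2$ has solutions $W^\pm$ whose initial values are plus and minus the Dirac mass. Let $(0,T_\pm)$ be their maximal intervals of existence. For $T<T_\pm$ we have $[W^\pm]_t\le C_Tt^{1/4}$ on $(0,T]$. For $M\neq0$ put $W_M=M^2W^\pm(|M|x,M^4t)$, where $\pm$ is the sign of $M$.

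**Lemma 3.1.** *Let $T<T_\pm$. If $\varepsilon$ is small enough, depending on $T$, then for $0<t\le TM^{-4}$,*
$$[w-W_M]_t+\|w(t)\|_\infty\le C_T\varepsilon.$$
*Moreover, $\tilde w=M^{-2}w(\cdot/|M|,TM^{-4})$ tends to $W^\pm(T)$ in $H^1\cap L^1$ as $\varepsilon\to0$.*

**Proof.** Let $e(t)=[w-W_M]_t$. Since $|M|\le\varepsilon$, the bound holds for $t\le1$. For $t\ge1$ we have $\|w\|_\infty\le C_T\varepsilon+e$. As long as $e\le\varepsilon^{1/2}$, Eqs. (2.1), (3.1) and (3.2) give
$$e(t)\le C_T\varepsilon+C_T\int_0^t\kappa(t,s)\bigl(|M|s^{1/4}+\varepsilon^{1/2}\bigr)e(s)\,ds.$$
As $A\to\infty$, the integral $\int_0^t\kappa(t,s)|M|s^{1/4}\exp(-AM^4(t-s))\,ds$ tends to $0$, uniformly in $M^4t\le T$. Taking the supremum of $\exp(-AM^4t)e(t)$ gives $e\le C_T\varepsilon$, which closes the continuity argument.

The rescaled solutions are bounded in $X$ on $[T/2,T]$, and their non-linearities converge to $w^2$ in $C^\infty_{\rm loc}$. By smoothing, $\tilde w$ is bounded in $H^2$. The last claim follows by interpolation. ∎

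**Proof of Theorem 1.1 i).** Let $q\in X$ and $A=\int(1+|x|)|q|$. Since $|h(x)-h(0)|^2\le|x|\,\|h'\|_2^2$, we have
$$\int(h'^2+qh^2)\ge(1-A)\|h'\|_2^2-2A|h(0)|\,\|h'\|_2+h(0)^2\int q .$$
So $-\partial_x^2+q\ge0$ if $A<1$ and $A^2\le(1-A)\int q$.

Take $t_1=TM^{-4}$ and $q(x)=\frac12t_1^{1/2}w(t_1^{1/4}x,t_1)$. Then $\int q=\frac12T^{1/4}$ and $A\le CT^{1/4}+C_T\varepsilon$, with $C$ independent of small $T$. Choosing first $T$ and then $\varepsilon$ small, we get $w(t_1)\in\mathcal P$. Lemma 3.1 also gives $I(w(t_1))\le CM^5$.

Theorem 1.2 now applies from time $t_1$ on, and the time shift changes $B_M$ by only $O(t^{-4/3})$. The bound $\|w\|_\infty\le C\varepsilon$ follows from Lemma 3.1 and (2.4). ∎

## 4. The critical case

Here we prove Theorem 1.1 ii), by a standard scaling argument in the spirit of [BKL]. If $M=0$, Eqs. (3.1), (3.2) and a continuity argument give $[w]_t\le C\varepsilon$ for all $t$. In particular $\|w\|_\infty\le C\varepsilon(1+t)^{-1/2}$.

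Let $m=\int xw_0$. By (3.2), the equation $W=-mK_t'+\int_0^tK''_{t-s}*W^2\,ds$ has a unique solution with $\sup_t[W]_t$ small. By uniqueness, $W=t^{-1/2}\Phi(x/t^{1/4})$. Since
$$[K_t(\cdot-y)-K_t+yK_t']_t\le C\min(|y|,y^2t^{-1/4}),$$
dominated convergence gives $[K_t*w_0+mK_t']_t\to0$. Thus the bounded function $e(t)=[w-W]_t$ satisfies
$$e(t)\le o(1)+C\int_0^t\kappa(t,s)\bigl(\varepsilon e(s)+\|w(s)\|_\infty\bigr)ds.$$
As $\kappa$ is homogeneous of degree $-1$, we get $\limsup e\le C\varepsilon\limsup e$. Hence $e\to0$. ∎

## 5. The unstable case

We show that negative mass leads to negative energy, and that negative energy forces the solution away from the origin. Let $E_0$ be the energy for $f(w)=w^2$.

**Lemma 5.1.** *There is a $T<T_-$ with $E_0(W^-(T))<0$.*

**Proof.** We first prove $T_-<\infty$, by the Fourier argument of Montgomery-Smith [MS]. The function $Y=-\widehat{W^-}$ solves
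$$Y(t)=e^{-tk^4}+\frac{k^2}{2\pi}\int_0^te^{-(t-s)k^4}(Y*Y)(s)\,ds .$$
The Picard iterates are non-negative, also when the iteration is restarted at a later time. So $Y\ge0$ on $(0,T_-)$.

Let $C_0=128\pi e$ and $a=e^{-16}/(4C_0)$, and suppose that $T_->a^{-4}$. Define $\chi_0=a^{-1}\mathbf 1_{[a,2a]}$ and $\chi_{n+1}=\chi_n*\chi_n$. Then $\chi_n$ has integral 1 and support in $[2^na,2^{n+1}a]$. Put $t_0=0$ and $t_{n+1}=t_n+(2^{n+2}a)^{-4}$, so that $t_n<a^{-4}$.

We claim that $Y\ge A_n\chi_n$ for $t_n<t\le a^{-4}$, where $A_n=C_04^{n+1}a^2$. For $n=0$ this follows from $Y\ge e^{-tk^4}$. If it holds for $n$, we keep only the last interval of length $(2^{n+2}a)^{-4}$ in the integral and find
$$Y\ge\frac{A_n^2}{C_04^na^2}\chi_{n+1}=A_{n+1}\chi_{n+1}\qquad(t>t_{n+1}).$$
Thus $\int Y(a^{-4})\,dk=\infty$, which is impossible since $W^-(a^{-4})\in H^1$.

Now suppose that $E_0\ge0$ on $(0,T_-)$, and fix $s\in(0,T_-)$. Then $\int_s^{T_-}\|\mu_x\|_2^2\,dt<\infty$. Hence $W^-(t)-W^-(s)$ is the derivative of a function that stays bounded in $L^2$. There are times $t\uparrow T_-$ at which $h=\|W^-(t)\|_\infty$ is the maximum over $[s,t]$, with $h\to\infty$. Duhamel's formula on $[t-\sigma,t]$ gives
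$$h\le C+C\sigma^{-3/8}+C\sigma^{1/2}h^2.$$
With $\sigma$ a small multiple of $h^{-2}$, this yields $h\le C+Ch^{3/4}$, a contradiction. ∎

**Proposition 5.2.** *There is a $\delta_*>0$ such that no global solution, of any mass, has both $E(w(t_1))<0$ for some $t_1$ and $\limsup_{t\to\infty}\|w\|_\infty<\delta_*$.*

**Proof.** We adapt the concavity method of Levine [L]. Increasing $t_1$, we may assume $\|w\|_\infty\le\delta_*$ for $t\ge t_1$. Take $b$ and $V$ as in (2.5), and put $H=\|V\|_2$, $D=\|\mu_x\|_2$. Below, $o(1)$ denotes terms that tend to $0$ with $a$, uniformly in $t$. We have
$$\Bigl|\int(w-b)\mu\Bigr|\le HD,\qquad\Bigl|\int b\mu\Bigr|\le\tfrac14\int w_x^2+\int w^4+o(1),$$
and $\int w\mu=3E-\frac12\int w_x^2+O(\int w^4)$. Therefore
$$3|E|\le HD-\tfrac14\int w_x^2+C\int w^4+o(1).\tag{5.1}$$

To bound $\int w^4$, let $\Gamma(s)=\int_0^s\sigma f'(\sigma)\,d\sigma=\frac23s^3+O(s^4)$. Multiplying $\mu_x$ by $Vw$ and integrating by parts gives
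$$\int(w-b)\Gamma(w)=-\int Vw\mu_x+\int(w-b)\bigl(ww_{xx}-\tfrac12w_x^2\bigr).$$
After one more integration by parts, $\int w^4\le C\delta_*(HD+\int w_x^2)+o(1)$. Since $|E|\ge|E(w(t_1))|$, Eq. (5.1) gives $|E|\le\frac25HD$ for small $\delta_*$ and $a$.

Let $\Sigma(t)=H(t_1)+\int_{t_1}^tD$, so that $\Sigma\ge H$. Then $\frac d{dt}|E|=D^2\ge\frac52|E|\dot\Sigma/\Sigma$, whence $|E|\ge c\Sigma^{5/2}$. It follows that $\dot\Sigma=D\ge c\Sigma^{3/2}$. So $\Sigma$ becomes infinite in finite time, which is impossible. ∎

**Proof of Theorem 1.1 iii).** Take $T$ from Lemma 5.1. By Lemma 3.1,
$$|M|^{-5}E(w(TM^{-4}))\to E_0(W^-(T))<0\qquad\text{as }\varepsilon\to0.$$
If the solution is global, Proposition 5.2 applies. Otherwise $\|w\|_\infty$ is unbounded. ∎

**Remark.** Choose $\varphi\in C_c^\infty$ with $\int\varphi>0$ and $E_0(\varphi)<0$. For small $a$, the data $a^2\varphi(ax)$ have positive mass and negative energy, so the solutions do not decay. Yet these data tend to $0$ as $a\to0$, uniformly and in $L^1((1+|x|)^\theta dx)$, for every $\theta<1$.

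## Appendix. Bounds on the distance to the Barenblatt solution

We prove Proposition 2.3. By scaling we may take $M=1/9$. Put
$$R=t^{1/3},\qquad \ell=t^{2/9},\qquad y=x/R,\qquad B=B_M=\tfrac1{12}t^{-1/3}(1-y^2)_+ .$$
The length $\ell$ is the width of the layer near $|x|=R$ in which the fourth order term matters. For $|x|<R$ we have $B\asymp\ell^{-3}(R-|x|)$, $|B_x|\le C\ell^{-3}$ and $|B_t|\le C\ell^{-6}$. Furthermore,
$$B_{xx}=-\tfrac1{6t}\mathbf 1_{\{|x|<R\}}+\tfrac16\ell^{-3}(\delta_R+\delta_{-R}).$$
Let $z=w-B$, $Z=\int_{-\infty}^xz$ and $N=\int Z^2$, and define $\mathcal D,\mathcal J$ with $v=B$. At each fixed time, $Z\in L^1$ and $|Z|\le C/(1+|x|)$. Constants may now depend on the solution.

We first bound $Z$ in weighted $L^2$ norms. This controls $\mathcal D$ on space-time boxes, and a local energy estimate then gives the pointwise bound.

**Lemma A.1.** *Let $\omega(x,t)\ge0$ be $C^2$, even in $x$, non-decreasing in $|x|$, and $O(1+|x|)$. Suppose that on $\{\omega>0\}$ there is a function $\Lambda>0$ with*
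$$|\Lambda_x|\le C,\quad|\omega_x|\le C\omega/\Lambda,\quad|\omega_{xx}|\le C\omega/\Lambda^2,\quad\Lambda\ge c\ell,\quad B\le C\ell^{-3}\Lambda.\tag{A.1}$$
*Put $\mathcal M=\int\omega Z^2$, $n^2=\min(N,\mathcal M/\omega)$ and*
$$\mathcal V=\omega_t-\tfrac23(B\omega_x)_x+2B\omega_x^2/\omega .$$
*Then for every $\epsilon>0$ and all large $t$,*
$$\dot{\mathcal M}+c\int\omega\mathcal D\le\int\mathcal VZ^2+\int\omega Z^2\Bigl(\frac\epsilon{\ell^3\Lambda}+\frac{C_\epsilon}{\Lambda^4}+\frac{C_\epsilon n}{\Lambda^{7/2}}\Bigr)+C_\epsilon\,\omega(R,t)\,\ell^{-5}.$$
*The constants depend on $\omega$ only through those in (A.1). If $\omega=0$ on $[-R,R]$, the last two conditions in (A.1) and the term $\epsilon/(\ell^3\Lambda)$ can be omitted.*

**Proof.** We have $Z_t=(\mu-B^2)_x$, so $\dot{\mathcal M}=\int\omega_tZ^2-2\int(\omega z+\omega_xZ)(\mu-B^2)$, where
$$\mu-B^2=-z_{xx}+(2B+z)z+\bigl(g(w)-g(B)\bigr)+\bigl(g(B)-B_{xx}\bigr).$$
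Split the term $-4\int B\omega_xZz$ according to $-4=\frac43-\frac{16}3$. The first part equals $-\frac23\int(B\omega_x)_xZ^2$. For the second we use
$$\tfrac{16}3|B\omega_xZz|\le\begin{cases}\frac{15}4\omega Bz^2+2B\omega_x^2Z^2/\omega&\text{if }|z|\le B/16,\\ C\omega|Z|z^2/\Lambda&\text{otherwise.}\end{cases}$$
Since $\|w\|_\infty\to0$, we have $|g(w)-g(B)|\le o(1)(B+|z|)|z|$. Thus $\dot{\mathcal M}\le\int\mathcal VZ^2-2\int\omega\mathcal J+\mathcal E_1+\mathcal E_2+\mathcal E_3$, with
$$\begin{aligned}\mathcal E_1&=C\int\omega\Bigl(\frac{|zz_x|}\Lambda+\frac{|Zz_x|}{\Lambda^2}+\frac{|Z|z^2}\Lambda\Bigr),\\ \mathcal E_2&=o(1)\int\omega\Bigl(\mathcal D+\frac{BZ^2}{\Lambda^2}\Bigr),\\ \mathcal E_3&=C\int\omega\Bigl(|z|+\frac{|Z|}\Lambda\Bigr)|g(B)-B_{xx}|.\end{aligned}$$

Cover $\{\omega>0\}$ by intervals $J$ of length $\asymp\Lambda$, with bounded overlap, on each of which $\omega$ and $\Lambda$ vary by bounded factors. Choose a subordinate partition of unity with $|\chi_J'|\le C\chi_J^{5/6}/\Lambda$. Let $n_J=\|Z\|_{L^2(J)}$, so that $n_J\le Cn$ on $J$. The Gagliardo-Nirenberg inequalities give
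$$\begin{aligned}\Lambda^{-2}\int_Jz^2&\le\epsilon\int_Jz_x^2+C_\epsilon\Lambda^{-4}n_J^2,\\ \Lambda^{-3}\int_J|Z|^3&\le\epsilon\int_J|z|^3+C_\epsilon\Lambda^{-7/2}n_J^3,\\ \int_J|z|^3&\le\epsilon\int_Jz_x^2+C_\epsilon\bigl(n_J^{10}+\Lambda^{-7/2}n_J^3\bigr).\end{aligned}\tag{A.2}$$

If $n_J^2\ge1/\Lambda$, apply Lemma 2.2 with $\chi=\omega\chi_J$. Its last term is at most $C\omega\Lambda^{-5}\le C\omega\Lambda^{-4}n_J^2$. If $n_J^2<1/\Lambda$, use instead $\mathcal J\ge c\mathcal D-C|z|^3$ and the third line of (A.2). On the support of $B$, the condition $B^3\le CB_x^2$ implies $R-|x|\le C\ell$. Summing over $J$, we get
$$\int\omega\mathcal J\ge c\int\omega\mathcal D-C\int\omega\Lambda^{-4}Z^2-C\omega(R,t)\ell^{-5}.$$

It remains to bound the $\mathcal E_i$ by a small multiple of $\int\omega\mathcal D$ plus the error terms of the lemma. For $\mathcal E_1$, use Young's inequality and the first two lines of (A.2). For $\mathcal E_2$, use $B\le C\ell^{-3}\Lambda$.

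The measure in $\mathcal E_3$ has density $O(1/t)$ on $|x|<R$, and
$$t^{-1}(|z|+|Z|/\Lambda)\le\epsilon|z|^3+\epsilon Z^2/(\ell^3\Lambda)+C_\epsilon t^{-3/2}.$$
The last term contributes at most $C_\epsilon\omega(R,t)t^{-7/6}\le C_\epsilon\omega(R,t)\ell^{-5}$.

For the point masses, take an interval $J'$ of length $\asymp\ell$ around $R$ on which $\omega$ and $\Lambda$ vary by bounded factors. We have
$$z(R)^2\le C\int_{J'}(\ell z_x^2+\ell^{-1}z^2),\qquad|Z(R)|\le C\int_{J'}(\ell^{-1}|Z|+|z|).$$
Young's inequality then gives
$$\ell^{-3}\Bigl(|z(R)|+\frac{|Z(R)|}\Lambda\Bigr)\le\epsilon\int_{J'}\Bigl(\mathcal D+\frac{Z^2}{\ell^3\Lambda}\Bigr)+C_\epsilon\ell^{-5},$$
and likewise at $-R$. ∎

We now construct the weights. Let $\alpha=9/8$. Fix a smooth $G>0$ with $G(p)=p^{-\alpha}$ for $p\ge1$, with $G(p)={\rm const}\,(2-p)^{1/4}$ for $p\le0$, and with $-G'/G\ge1/(4(2+|p|))$ everywhere. Given a constant $\nu$ and a function $\eta(t)$ with $ct^{-1/9}\le\nu\le\eta\le\frac1{16}$, put
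$$P=1+\eta-y^2,\qquad\omega=\nu^{-\alpha}G(P/\nu),\qquad\Lambda=R\,\frac{\nu+|P|}{1+|y|}.\tag{A.3}$$
Then (A.1) holds uniformly in $\nu$ and $\eta$. Also $\Lambda\ge cR\nu$ and $\omega\ge c(\Lambda/R)^{-\alpha}$.

For $|y|<1$ we have $\omega=P^{-\alpha}$. With $\Theta=(1-y^2)/P\in[0,1]$,
$$\frac{t\omega_t}\omega=-\frac{\alpha t\dot\eta+\frac34y^2}P,\qquad\frac{t(B\omega_x)_x}\omega=\frac3{16}\Bigl(\Theta-\frac{2y^2}P+\frac{17}4\frac{\Theta y^2}P\Bigr),\qquad\frac{tB\omega_x^2}{\omega^2}=\frac{27}{64}\frac{\Theta y^2}P.$$
Therefore
$$\frac{t\mathcal V}\omega=-\frac1P\Bigl(\alpha t\dot\eta+\frac{1-y^2}8+y^2\bigl(\tfrac12-\tfrac5{16}\Theta\bigr)\Bigr)\le-\frac{\frac18+\alpha t\dot\eta}P\qquad(|y|<1).\tag{A.4}$$
Outside the support of $B$ we have $\mathcal V=\omega_t$. If $t\dot\eta\ge-\frac23$, then
$$\frac{t\mathcal V}\omega\le-\frac{\frac23y^2+t\dot\eta}{4(2\nu+|P|)}\qquad(|y|>1).\tag{A.5}$$

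**Lemma A.2.** *For large $t$ one has $N\le Ct^{-1/9}$, and $\int_{|x|\ge\rho}Z^2\le C/\rho$ for all $\rho\ge1.01R$.*

**Proof.** Apply Lemma A.1 with $\omega=1$ and constant $\Lambda\to\infty$. This gives $\dot N\le Ct^{-10/9}$, so $N$ is bounded.

Next use (A.3) with $\nu=\eta=\frac1{16}$. Then $\Lambda\ge cR$, and (A.4), (A.5) give $t\mathcal V\le-\frac2{17}\omega$. Hence
$$\dot{\mathcal M}\le-\bigl(\tfrac2{17}-C\epsilon-C_\epsilon t^{-1/6}\bigr)\mathcal M/t+C_\epsilon t^{-10/9}.$$
Since $\frac2{17}>\frac19$, we obtain $N\le C\mathcal M\le Ct^{-1/9}$.

Finally let $\rho\ge R(t)$, and use $\omega=(1-\rho/|x|)_+^6$ with $\Lambda=|x|-\rho$ on the time interval $[t_1,t]$, where $t_1$ is large and fixed. There $\dot{\mathcal M}\le C\rho^{-4}N+C\rho^{-7/2}N^{3/2}$. Since $\mathcal M(t_1)\le C/\rho$ and $t\le\rho^3$, we get
$$\mathcal M(t)\le C\bigl(\rho^{-1}+\rho^{-4}t^{8/9}+\rho^{-7/2}t^{5/6}\bigr)\le C/\rho.$$
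As $\omega\ge c$ for $|x|\ge1.01\rho$, the second claim follows. ∎

Now fix a large time $T$ and a point $x_0$, and let $\ell$ stand for $T^{2/9}$. Define
$$\Lambda_0=\max\bigl(\ell,\tfrac14(R(T)-|x_0|)\bigr),\qquad\mathcal Q=\{|x-x_0|\le\Lambda_0,\ T-\ell^3\Lambda_0\le t\le T\}.$$
On $\mathcal Q$ we have $t\ge3T/4$ and $R(T)-R(t)\le\Lambda_0$.

**Lemma A.3.** *Uniformly in $x_0$ and large $T$, $\ \iint_{\mathcal Q}\mathcal D\le C\ell^{-1}(\Lambda_0/\ell)^{9/8}$.*

**Proof.** Use (A.3) on $[T/2,T]$ with
$$\nu=LT^{-1/9},\qquad\eta=\nu+\frac{T-t}{10T},$$
where $L$ is a large constant. Since $-\frac1{10}\le t\dot\eta\le0$, Eqs. (A.4) and (A.5) give $\mathcal V\le-c\omega/(\ell^3\Lambda)$, with $c$ independent of $L$. Fix $\epsilon$ small compared with this $c$.

At time $T/2$ we have $\omega\le C$ for $|y|\le1.01$, and $\omega\le C\nu^{-\alpha-1/4}|y|^{1/2}$ elsewhere. By Lemma A.2 and a dyadic sum,
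$$\mathcal M(T/2)\le CT^{-1/9}+C\nu^{-\alpha-1/4}T^{-1/3}\le\nu^{-\alpha}\ell^{-1}$$
once $T$ is large, depending on $L$.

As long as $\mathcal M\le L^2\nu^{-\alpha}\ell^{-1}$, the lower bounds on $\omega$ and $\Lambda$ give $\Lambda/\ell\ge cL$ and $n^2\le C\ell^{-1}(\Lambda/\ell)^2$. Hence
$$\Lambda^{-4}+n\Lambda^{-7/2}\le CL^{-3/2}/(\ell^3\Lambda).$$
For large $L$, the first two integrals on the right in Lemma A.1 therefore have a non-positive sum. Since $\omega(R,t)=\eta^{-\alpha}$ and $\alpha>1$,
$$\mathcal M(t)+c\int_{T/2}^t\!\int\omega\mathcal D\le\nu^{-\alpha}\ell^{-1}+C\ell^{-5}\int_{T/2}^T\eta^{-\alpha}\,dt\le CL\nu^{-\alpha}\ell^{-1},$$
with $C$ independent of $L$. For large $L$ this closes the continuity argument. Now fix $L$. On $\mathcal Q$ we have $P\le C\Lambda_0/R$, so $\omega\ge c\nu^{-\alpha}(\Lambda_0/\ell)^{-\alpha}$, and the lemma follows. ∎

**Proof of Proposition 2.3.** We begin with the upper bound. Let
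$$h=1+\sup_{t_1\le t\le T}t^{4/9}\|z(t)\|_\infty .$$
Apply the scaling of Section 2 with $a=\ell$, keeping the same names for the rescaled functions, and put $\Lambda=\Lambda_0/\ell\ge1$. The box $\mathcal Q$ now has sides $2\Lambda$ and $\Lambda$.

If $\Lambda=1$, let $v=0$; in this case $B$ and $B_x$ are bounded on $\mathcal Q$. If $\Lambda>1$, let $v=B$; then $v$ is smooth on $\mathcal Q$, with $v\asymp\Lambda$ and $|v_x|+|v_t|\le C$. Let $u=w-v$, and form $\mathcal D,\mathcal J$ with this $v$. In both cases $|u|\le Ch$ on $\mathcal Q$, and $\iint_{\mathcal Q}\mathcal D\le C\Lambda^{9/8}$ by Lemma A.3.

Put $k=f(w)-f(v)$ and $m=-u_{xx}+k$. Then
$$u_t=m_{xx}+\rho,\qquad|\rho|=|g(v)_{xx}|\le CT^{-1/3}\le C\Lambda^{-3}.$$
Consider the energy density $e=\frac12u_x^2+F(w)-F(v)-f(v)u$. It satisfies $|e|\le C\mathcal D$ and $e\ge\frac13\mathcal J-o(1)\mathcal D$.

Let $\chi=\zeta^6$, where $\zeta$ is a cutoff at scale $\Lambda$ in $x$ and $t$. It vanishes at the bottom and sides of $\mathcal Q$, and equals 1 for $t=T$ and $|x-x_0|\le\Lambda/2$. Integrating over the time slices of $\mathcal Q$,
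$$\frac d{dt}\int\chi e=\int\chi_te+\int\chi v_t\bigl(k-f'(v)u\bigr)+\int(\chi m-\chi_xu_x)(m_{xx}+\rho).$$
The first two terms are at most $C\Lambda^{-1}\int\mathcal D$. After an integration by parts, the third is at most
$$-\tfrac12\int\chi m_x^2+C\Lambda^{-2}\int\bigl(\zeta^4u_{xx}^2+k^2+u_x^2\bigr)+C\Lambda^{-3}.$$
Writing $u_{xx}^2=u_{xx}(k-m)$ and integrating by parts again, we find
$$\int\zeta^4u_{xx}^2\le C\int(k^2+u_x^2)+C\int\zeta^4|m_xu_x|.$$
The contribution of the last term is absorbed by $\frac12\int\chi m_x^2$ and $C\Lambda^{-2}\int u_x^2$. Since $k^2\le C(\Lambda+h)\mathcal D$, we arrive at
$$\frac d{dt}\int\chi e\le Ch\Lambda^{-1}\int\mathcal D+C\Lambda^{-3}.$$
Thus $\int\chi e\le Ch\Lambda^{1/8}$ at the final time. The error terms of Lemma 2.2 are bounded, because $v^3\le Cv_x^2$ can only occur if $\Lambda\le C$. So $\int\chi\mathcal D\le Ch\Lambda^{1/8}$ as well.

On an interval of length $\Lambda^{-1/2}$ centered at $x_0$,
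$$u(x_0)^2\le C\Lambda^{-1/2}\int(u_x^2+\Lambda u^2)\le C\Lambda^{-1/2}\int\chi\mathcal D+C\le Ch .$$
In the original variables this says $(T^{4/9}|z(x_0,T)|)^2\le Ch$, for every $x_0$ and all large $T$. Hence $h^2\le Ch$, and $h$ is bounded independently of $T$. This is the upper bound in (1.3).

For the lower bound, use the same scaling and move $(R(T),T)$ to the origin. By the upper bound, $|w|\le C(1+|x|)$ for $-1\le t\le0$. Let $\Delta_a$ denote the second difference with step $a\le1$. For $s\le1$,
$$\int(1+x^2)|\Delta_aK_s''|\,dx\le Cs^{-1/2}\min(1,a^2s^{-1/2})\le Ca^{3/2}s^{-7/8}.$$
Duhamel's formula on $[-1,0]$ then gives $|\Delta_aw(0,0)|\le Ca^{3/2}$. On the other hand, $B$ has a corner at the origin, so $\Delta_aB(0,0)\ge ca$. Fixing $a$ small, we get $\|z(0)\|_\infty\ge c'>0$, uniformly in $T$. This is the lower bound in (1.3). ∎
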